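\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,thmtools,thm-restate,hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem,style=definition]{definition}
\declaretheorem{question}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\per}{\mathrm{per}}
\newcommand{\poly}{\mathrm{poly}}

\title{Perimeter, Euler's Formula, and the Treewidth\\ of Convex Hulls in Hyperbolic Tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kisfaludi-Bak, Poon and van Wordragen proved that the geodesic convex hull of $n$ vertices of the regular hyperbolic tiling $\{p,q\}$ has treewidth at most $\max\{12,\Oh(\log\frac{n}{p+q})\}$. They deduced that Steiner tree and Subset TSP can be solved in $\Oh(N\log N)+\poly(\frac{n}{p+q})\cdot N$ time, where $N$ is the total length of the walks that specify the terminals.

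We give short combinatorial proofs of both theorems. We enclose the terminals in a subgraph of minimum perimeter and apply Euler's formula to it twice. No hyperbolic lines, areas or trigonometric estimates are needed. The argument also improves the treewidth bound to $\Oh(1+\log n/\log(pq))$.
\end{abstract}

\section{Introduction}

For integers $p,q\geq 3$ with $\frac1p+\frac1q<\frac12$, the hyperbolic plane can be tiled by regular $p$-gons, $q$ at each vertex. The vertices and edges of this tiling form an infinite plane graph $G=G_{p,q}$. Its finite subgraphs resemble trees: their treewidth is logarithmic in their size~\cite{KB20,Kop21}. The same has recently been shown for subgraphs of any Gromov-hyperbolic planar graph~\cite{MM26}.

\subparagraph*{Convex hulls and optimization problems}
A subgraph of $G$ is \emph{convex} if it contains every shortest path of $G$ between two of its vertices. The \emph{convex hull} $\conv_G(K)$ of a set $K$ of $n$ \emph{terminals} is the smallest convex subgraph containing $K$. The hull is a natural place to look for a smallest tree through $K$ (Steiner tree) or a shortest closed walk through $K$ (Subset TSP). However, its size is not bounded in terms of $n$, so the results above do not bound its treewidth in terms of $n$.

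Kisfaludi-Bak, Poon and van Wordragen~\cite{KPW25} obtained such a bound, and with it fast algorithms for both problems. Their bound has since been used for recognizing subgraphs of tilings~\cite{IK26}. Their proof first shows that shortest paths can follow hyperbolic lines, which takes area estimates and, for $q=3$, a trigonometric case analysis. It then builds an isometric subgraph around the geometric convex hull of $K$, compares this subgraph with $\conv_G(K)$, and applies an outerplanarity bound from~\cite{KB20} to both the tiling and its dual. Since the conclusion concerns only a plane graph, we ask the following.

\begin{question}
Can the treewidth bound and the algorithms be derived from planarity and the degrees $p$ and $q$ alone?
\end{question}

\subparagraph*{Our contribution}
We show that they can. Throughout the paper, let
\[
\kappa=(p-2)(q-2)-4=pq-2p-2q .
\]
The condition $\frac1p+\frac1q<\frac12$ says exactly that $\kappa\geq1$. Our first theorem contains \cite[Theorem~1.3]{KPW25}.

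\begin{restatable}{theorem}{thmtw}\label{thm:tw}
If $K$ consists of $n\geq2$ vertices of $G_{p,q}$, then the treewidth of $\conv_G(K)$ is at most $5+3\log_{\kappa+1}\frac n2$, and also at most $\max\{11,\,21\log_2\frac{n}{p+q}\}$.
\end{restatable}

As $\log(\kappa+1)=\Theta(\log(pq))$, the treewidth is constant whenever $n$ is polynomial in $p+q$.

The proof takes a subgraph $D$ that contains $K$, has minimum perimeter, and is as large as possible subject to this. There are three steps.
\begin{enumerate}
\item No path outside $D$ is as short as the part of the boundary that it cuts off. Hence $D$ is convex.
\item No part of the boundary between terminals can be shortened by sliding it inwards over one row of tiles. By Euler's formula, each block of $D$ therefore has fewer than $pn/\kappa$ interior vertices.
\item By Euler's formula again, deleting the outermost vertices shrinks a block by a factor of at least $\kappa+1$. So few rounds of deletion remove everything, and the treewidth is small.
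\end{enumerate}

The count in the second step also shows that two local rules suffice to compute a convex subgraph. This gives \cite[Theorem~1.4]{KPW25}.

\begin{restatable}{theorem}{thmalgo}\label{thm:algo}
For $n$ terminals of $G_{p,q}$, specified by walks of total length $N$, Steiner tree and Subset TSP can be solved in time $\Oh(N\log N)+\poly(\frac{n}{p+q})\cdot N$. The factor $\poly(\frac n{p+q})$ can be replaced by $\Oh(n^{\Oh(1/\log(pq))})$.
\end{restatable}

We use no lemma of~\cite{KPW25} or~\cite{KB20}, only the general facts on treewidth listed in Section~\ref{sec:prelim}. Section~\ref{sec:computing} is not needed for Theorem~\ref{thm:tw}.

\subparagraph*{Earlier work behind the proof}
Three ideas come from~\cite{KPW25}: comparing the two sides of the row of tiles along a path, rerouting a Steiner tree along a boundary walk, and bounding treewidth through outerplanarity. Enclosing terminals by a shortest closed walk goes back to Provan's work on planar Steiner trees~\cite{Pro88}. Lemma~\ref{lem:count} is a form of the combinatorial Gauss--Bonnet formula of small cancellation theory~\cite{LS77,MW02}, and our local rules are in the spirit of Dehn's algorithm and of perimeter reduction~\cite{MW05}. The exponential growth of layers in Lemma~\ref{lem:layers} is well known in other forms~\cite{HJL02,KB20}. What we add is the observation that a minimum-perimeter enclosure ties these tools directly to the number of terminals.

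\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Patches and Perimeter}
The faces of $G$ are called \emph{tiles}, and $|W|$ is the length of a walk $W$. For a finite connected subgraph $X$ of $G$, the \emph{perimeter} $\per(X)$ is the length of the boundary walk of its unbounded face. Equivalently, it is the number of sides of edges that border this face. Hence $\per(X\cup Y)\leq\per(X)+\per(Y)$ when $X$ and $Y$ meet. The graph traced by a closed walk $W$ has perimeter at most $|W|$, because an edge with both sides on the unbounded face is a bridge, which $W$ must use twice.

A \emph{patch} is a finite connected subgraph of $G$ whose bounded faces are all tiles. \emph{Filling} a finite connected subgraph, that is, adding everything that lies in its bounded faces, gives a patch of the same perimeter.

A \emph{disk} is a finite plane graph bounded by a cycle, in which every bounded face is a $p$-gon (again called a tile) and every \emph{interior} vertex, meaning one off the boundary cycle, has degree $q$. Every cycle in $G$ or in a disk bounds a disk. We do not require a disk to be a subgraph of $G$.

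\subparagraph*{Treewidth}
Treewidth does not increase when passing to a subgraph, and the treewidth of a graph is the maximum over its blocks. A plane graph is \emph{$h$-outerplanar} if it vanishes after $h$ rounds of deleting all vertices on the unbounded face. Such a graph has treewidth at most $3h-1$ \cite[Theorem~83]{Bod98}.

For a graph with $v$ vertices and treewidth $w$, a tree decomposition of width $\Oh(w)$ can be found in $2^{\Oh(w)}v$ time~\cite{BDD16}, and then so can an optimal Steiner tree~\cite{BCKN15}. The same bound holds for Subset TSP. Indeed, an optimal tour corresponds to a smallest connected multigraph that contains $K$, has even degrees, and uses each edge at most twice. The dynamic program for Steiner tree finds it once its states also record the degree parity of each vertex in the bag; see also \cite[Appendix~D]{Le20}.

\subparagraph*{Input and Model of Computation}
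We keep the conventions of~\cite{KPW25}. Each terminal is given by a walk from a fixed origin, each step being a number in $\{1,\dots,q\}$ that specifies the turn to take. The total length of these walks is $N$, and we assume $n\geq 2$. The machine is a real RAM with square roots and sines. We write $\poly(x)$ for $(2+x)^{\Oh(1)}$, and all hidden constants are absolute.

We store a directed edge as the matrix of the isometry that takes a fixed edge to it. In constant time we can then reverse the edge, turn it about its tail, or compute coordinates for its endpoints and the centers of its two tiles. These coordinates serve only as keys in balanced search trees, so that we recognize objects seen before.

\section{Counting in Disks and Patches}\label{sec:counting}

We begin by measuring how much a boundary path gains from moving to the other side of the tiles along it.

\begin{definition}[Ladder and gain]
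Let $P$ be a path with at least one edge on the boundary of a disk. Travel along $P$ just inside the disk, from the tile of its first edge to the tile of its last edge. The sequence $t_1,\dots,t_m$ of tiles visited, with repetitions, is the \emph{ladder} of $P$, and the edges crossed are its \emph{rungs}. If $j(x)$ denotes the number of tiles of the disk at $x$, we cross $j(x)-1$ rungs at each internal vertex $x$ of $P$. Let $b_i\geq0$ be the number of edges of $P$ passed during the visit to $t_i$. The \emph{gain} of $P$ is
\[
g(P)=2|P|-(p-2)m-2=\sum_{i=1}^m(2b_i-p+2)-2 .
\]
\end{definition}

\begin{lemma}\label{lem:slide}
If $g(P)>0$, then the disk contains a shorter walk $P'$ with the same ends. It arises by sliding $P$ across tiles all of whose vertices lie on $P$ or $P'$.
\end{lemma}

\begin{proof}
If some $b_i=p-1$, replace these $p-1$ edges by the remaining edge of $t_i$. Otherwise all $b_i\leq p-2$, so the rungs by which we enter and leave $t_i$ are distinct. Glue disjoint copies of $t_1,\dots,t_m$ along the rungs. The result is a polygon with $(p-2)m+2$ sides and no vertex in its interior. Its boundary consists of $P$ and a second path, whose image $P'$ in the disk has length $(p-2)m+2-|P|=|P|-g(P)$.
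\end{proof}

Our first use of Euler's formula shows that interior vertices force gain.

\begin{lemma}\label{lem:count}
If the boundary of a disk with $s$ interior vertices is split into $k\geq 2$ paths $P_1,\dots,P_k$, then
\[
\sum_{i=1}^k g(P_i)\geq\kappa s-p(k-2).
\]
\end{lemma}

\begin{proof}
Let the disk have $r$ tiles and boundary length $L$. It has $L+s$ vertices and $(pr+L)/2$ edges, so Euler's formula gives $(p-2)r=L+2s-2$. Counting corners of tiles gives $\sum_x j(x)=pr-qs$, where $x$ runs over the boundary vertices. The total number $M$ of tiles in the $k$ ladders therefore satisfies
\[
M\leq k+\sum_x(j(x)-1)=k+pr-qs-L .
\]
Multiplying by $p-2$ and eliminating $r$, we get $(p-2)M\leq(p-2)k+2L-\kappa s-2p$. Substitute this into $\sum_i g(P_i)=2L-(p-2)M-2k$.
\end{proof}

Our second use of Euler's formula concerns the layers of a patch $X$. The \emph{incidence graph} of $X$ has a node for each vertex and each face of $X$, and joins each face to the vertices on it. It is planar and bipartite. The \emph{depth} of a node is its distance in this graph from the unbounded face, so vertices have odd depth and faces have even depth. Let $s_i$ be the number of vertices of depth at least $2i-1$, and let $h$ be the largest index with $s_h>0$. Thus $s_1$ counts all vertices, and $s_2$ counts those not on the unbounded face.

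\begin{lemma}\label{lem:layers}
The patch $X$ is $h$-outerplanar, and
\[
s_i\geq(\kappa+1)s_{i+1}+2p\qquad\text{for }1\leq i<h .
\]
In particular, if $X$ has an edge, then $|V(X)|\leq2\,\per(X)$.
\end{lemma}

\begin{proof}
A vertex of depth $2i+1\geq 3$ shares a face with one of depth $2i-1$, and it lies on the unbounded face once the latter is deleted. So $X$ is $h$-outerplanar.

Let $a_j$ count the nodes of depth $j,j+2,j+4,\dots$, and fix $j\geq1$ with $a_{j+1}>0$. Contract all nodes of depth less than $j$ into one node, and discard loops and parallel edges. This leaves a simple planar bipartite graph with $a_j+a_{j+1}+1\geq3$ nodes, and hence with at most $2(a_j+a_{j+1})-2$ edges. The contracted node has degree $a_j-a_{j+2}$. The other $a_{j+1}$ nodes on its side all have degree $d$, where $d=p$ for odd $j$ and $d=q$ for even $j$. Therefore
\[
a_j+a_{j+2}\geq(d-2)a_{j+1}+2 .
\]
We have $s_i=a_{2i-1}$; put $r_i=a_{2i}$. For $i<h$, the choices $j=2i-1,\,2i,\,2i+1$ give
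\[
s_i+s_{i+1}\geq(p-2)r_i+2,\qquad
r_i+r_{i+1}\geq(q-2)s_{i+1}+2,\qquad
2s_{i+1}\geq(p-2)r_{i+1}+2 .
\]
The third inequality uses $s_{i+2}\leq s_{i+1}$, and is trivial if $r_{i+1}=0$. Adding the first and third and then applying the second yields $s_i+3s_{i+1}\geq(\kappa+4)s_{i+1}+2p$, as claimed.

Finally, $s_1\geq2s_2$ since $\kappa\geq1$, and so $s_1\leq2(s_1-s_2)\leq2\,\per(X)$.
\end{proof}

\section{Properties of Enclosures}\label{sec:enclosures}

An \emph{ear} of a subgraph $X$ is a path $R$ between two distinct vertices of $X$ that has no edge and no internal vertex in $X$. If $X$ is a patch, then $R$ runs through the unbounded face and \emph{cuts off} a new bounded face. This face is bounded by $R$ and a part $A_R$ of the boundary walk of $X$ with the same ends, and $\per(X\cup R)=\per(X)+|R|-|A_R|$. We call a patch \emph{tight} if $|A_R|<|R|$ for each of its ears $R$.

\begin{lemma}\label{lem:tight}
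A tight patch $X$ is convex. If it contains $K$, then it contains every optimal Steiner tree and every optimal Subset TSP tour for $K$.
\end{lemma}

\begin{proof}
A path between vertices of $X$ that is not contained in $X$ contains an ear $R$, and replacing $R$ by $A_R$ shortens it. So $X$ is convex. An optimal tour consists of shortest paths between terminals, so it lies in $X$.

Suppose that an optimal Steiner tree has an edge outside $X$. Extend this edge to a maximal subtree $T$ that has no edge and no non-leaf vertex in $X$. By optimality, all leaves of $T$ are in $X$, so each leaf-to-leaf path of $T$ is an ear. Choose such an ear $R$ that cuts off a maximal face. No branch of $T$ leaves $R$ on the unbounded side, since this branch and a part of $R$ would cut off a larger face. Hence all leaves of $T$ lie on $A_R$. Replacing $T$ by $A_R$ keeps the terminals connected with fewer edges, a contradiction.
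\end{proof}

\begin{definition}[Enclosure]
An \emph{enclosure} of $K$ is a patch that contains $K$, has minimum perimeter among all such patches, and subject to this has as many edges as possible.
\end{definition}

Enclosures exist because Lemma~\ref{lem:layers} bounds the size of a patch in terms of its perimeter.

\begin{lemma}\label{lem:enclosure}
If $D$ is an enclosure of $K$, then every finite connected subgraph of $G$ that properly contains $D$ has larger perimeter. In particular, $D$ is tight and $\conv_G(K)\subseteq D$.
\end{lemma}

\begin{proof}
Filling such a subgraph gives a patch that contains $K$ and has more edges than $D$, so its perimeter is larger. Applied to $D\cup R$ for an ear $R$, this shows that $D$ is tight. Now use Lemma~\ref{lem:tight}.
\end{proof}

\section{Computing a Tight Patch in the Tiling Graph}\label{sec:computing}

For the algorithms it suffices to find a tight patch between $K$ and an enclosure of $K$. We \emph{saturate} a finite connected subgraph by applying the following rules for as long as they add something.
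\begin{enumerate}[(a)]
\item If at least $p/2$ edges of a tile are present, add all edges of the tile.
\item If two tiles share an edge that is absent, and each has at least $(p-1)/2$ edges present, add all edges of both.
\end{enumerate}

\begin{lemma}\label{lem:inside}
Saturating a connected subgraph of an enclosure $D$ never adds an edge outside $D$.
\end{lemma}

\begin{proof}
Let $Z$ be a cycle whose interior lies in the unbounded face of $D$. When we add $Z$ to $D$, each common edge loses a side on the unbounded face, and each new edge contributes at most one. By Lemma~\ref{lem:enclosure}, fewer than half of the edges of $Z$ are in $D$.

Taking $Z$ to be the boundary of a tile, we see that a tile with at least $p/2$ edges in $D$ belongs to $D$. This settles rule~(a), and also rule~(b) when the shared edge is in $D$. If the shared edge were not in $D$, then the cycle $Z$ around the two tiles would have its interior in the unbounded face and at least $p-1$ of its $2p-2$ edges in $D$, which is impossible.
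\end{proof}

\begin{lemma}\label{lem:saturated}
A finite connected subgraph $X$ to which neither rule adds an edge is a tight patch.
\end{lemma}

\begin{proof}
Suppose not. If $X$ is not a patch, let $F$ be a bounded face of $X$ that is not a tile. Otherwise, let $F$ be the face cut off by an ear $R$ with $|R|\leq|A_R|$. In both cases, no edge inside $F$ belongs to $X$, and no tile in $F$ has all its edges in $X$. Gluing the tiles of $F$ along the edges inside $F$ gives a disk $\Delta$, whose boundary cycle is a copy of the boundary walk of $F$.

We claim that $g(A)<0$ whenever $A$ is a boundary path of a disk $\Delta'\subseteq\Delta$ and consists of edges of $X$. Otherwise $\sum_i(2b_i-p+2)\geq2$ for the ladder of $A$. All terms of this sum have the parity of $p$, so either some term is at least $2$, or two consecutive terms equal $1$. In the first case $b_i\geq p/2$, and rule~(a) adds an edge. In the second case $b_i=b_{i+1}=(p-1)/2$, and rule~(b) adds the rung between $t_i$ and $t_{i+1}$. This proves the claim.

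If $F$ is a face of $X$, split the boundary of $\Delta$ into two paths. Both have negative gain, contradicting Lemma~\ref{lem:count} with $k=2$.

Otherwise the boundary of $\Delta$ consists of the paths $R$ and $A_R$. As $|R|\leq|A_R|$, some shortest path in $\Delta$ between their ends differs from $A_R$. It contains an ear $R'$ of $A_R$, which together with a subpath $A$ of $A_R$ bounds a disk $\Delta'\subseteq\Delta$. Since $R'$ is a shortest path in $\Delta$, Lemma~\ref{lem:slide} gives $g(R')\leq0$ in $\Delta'$. The claim gives $g(A)<0$, again contradicting Lemma~\ref{lem:count}.
\end{proof}

\begin{lemma}\label{lem:compute}
In $\Oh(N\log N)$ time we can compute a tight patch with $\Oh(N)$ vertices that contains $K$ and lies in an enclosure of $K$.
\end{lemma}

\begin{proof}
We first show that a connected subgraph $Y$ with $\Oh(N)$ edges can be saturated in $\Oh(N\log N)$ time. An enclosure of $V(Y)$ is convex, so it contains $Y$. Its perimeter is at most $\per(Y)\leq2|E(Y)|$, so it has size $\Oh(N)$ by Lemma~\ref{lem:layers}. By Lemma~\ref{lem:inside}, the saturation has size $\Oh(N)$ too.

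Maintain the number of present edges for every tile that has one. Put a tile in a queue when its number reaches $\lfloor p/2\rfloor$, and again when it reaches $\lceil p/2\rceil$. To process a tile, scan its $p$ edges and its $p$ neighbors, and apply the rules that involve it. When the queue is empty, no rule adds an edge. Each tile that is queued or completed has at least $p/3$ edges in the output, so there are $\Oh(N/p)$ such tiles. Each costs $\Oh(p\log N)$ time.

Now saturate the union of the input walks. By Lemmas~\ref{lem:saturated} and~\ref{lem:tight} the result is convex. A breadth-first search in it therefore finds a tree $T$ made of shortest paths of $G$ from one terminal to all the others. Any enclosure $D$ of $K$ is convex, so it contains $T$. Output the saturation of $T$. It is a tight patch by Lemma~\ref{lem:saturated}, and it lies in $D$ by Lemma~\ref{lem:inside}.
\end{proof}

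\section{Bounding the Treewidth of an Enclosure}\label{sec:treewidth}

Let $D$ be an enclosure of the $n\geq2$ terminals $K$. Since $D$ is a patch, each of its blocks is either a single edge or the disk bounded by a cycle of $G$. The next lemma is where the number of terminals enters.

\begin{lemma}\label{lem:interior}
If a block $B$ of $D$ is a disk with $s$ interior vertices, then $\kappa s\leq p(n-2)$.
\end{lemma}

\begin{proof}
For $x\in V(B)$, let $D_x$ be the component of $D-E(B)$ that contains $x$. These components are distinct, and $\per(D)=\per(B)+\sum_x\per(D_x)$. Let $K_B$ consist of the at most $n$ vertices $x$ for which $D_x$ contains a terminal. No patch $B'$ containing $K_B$ has smaller perimeter than $B$. Otherwise, filling $B'\cup\bigcup_{x\in K_B}D_x$ would give a patch containing $K$ with smaller perimeter than $D$.

Split the boundary cycle $C$ of $B$ into $k$ paths, with $2\leq k\leq n$, so that no path has an internal vertex in $K_B$. By Lemma~\ref{lem:count}, it suffices to show that each of these paths $P$ has $g(P)\leq0$.

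Suppose that $g(P)>0$. Replace $P$ in $C$ by the walk $P'$ of Lemma~\ref{lem:slide}, obtaining a closed walk $W$ with $|W|<|C|$. Consider a vertex $z\in K_B$ that is not on $W$. It is not an internal vertex of $P$, so it lies strictly inside $C$. It is on neither $P$ nor $P'$, so it is on none of the tiles across which $P$ slides. Hence $W$, like $C$, winds once around $z$. Filling $W$ therefore gives a patch that contains $K_B$ and has perimeter at most $|W|<\per(B)$, a contradiction.
\end{proof}

\thmtw*

\begin{proof}
We prove both bounds for every block $B$ of $D$. They then hold for $D$, and by Lemma~\ref{lem:enclosure} for $\conv_G(K)$.

Apply Lemma~\ref{lem:layers} to $B$. Then $B$ is $h$-outerplanar, so its treewidth is at most $3h-1$. If $h=1$ we are done, so let $h\geq2$. Put $y_i=2+\kappa s_i/p$. Lemma~\ref{lem:interior} says that $y_2\leq n$, and Lemma~\ref{lem:layers} says that $y_i\geq(\kappa+1)y_{i+1}$ for $i<h$. Since $y_h>2$, we get
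\[
n>2(\kappa+1)^{h-2}.
\]
Hence $3h-1<5+3\log_{\kappa+1}\frac n2$, which is the first bound.

If $h\leq4$, then $3h-1\leq11$. Let $h\geq5$. From $(p-3)(q-3)\geq0$ we obtain $p+q\leq\kappa+9\leq5(\kappa+1)$, and so
\[
\frac{n}{p+q}>\frac25(\kappa+1)^{h-3}\geq\frac25\cdot2^{h-3}\geq\Big(\frac85\Big)^{h-4}.
\]
As $\log_2\frac85>\frac23$, this gives $3h-1\leq14(h-4)<21\log_2\frac n{p+q}$.
\end{proof}

\thmalgo*

\begin{proof}
Compute the tight patch $X$ of Lemma~\ref{lem:compute} in $\Oh(N\log N)$ time. By Lemma~\ref{lem:tight} it contains optimal solutions to both problems. It lies in an enclosure of $K$, so its treewidth $w$ satisfies both bounds just proved for enclosures. The algorithms cited in Section~\ref{sec:prelim} solve both problems on $X$ in $2^{\Oh(w)}N$ time. The two bounds on $w$ give $2^{\Oh(w)}=\poly(\frac n{p+q})$ and $2^{\Oh(w)}=\Oh(n^{\Oh(1/\log(pq))})$.
\end{proof}

\end{document}
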